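\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[margin=2.8cm]{geometry}

\def\nxpoint{\refstepcounter{subsection}\medbreak\noindent{\bf\thesubsection. }}
\def\refpt#1{{\bf\ref{#1}}}
\def\fr{\mathfrak}
\def\g{\fr g}
\def\h{\fr h}
\def\Uenv{\mathcal U}
\def\calD{\mathcal D}
\def\bbA{\mathbb A}
\def\bbF{\mathbb F}
\def\bbN{\mathbb N}
\def\bbQ{\mathbb Q}
\def\bbZ{\mathbb Z}
\def\Gm{\mathbb G_m}
\def\ad{\operatorname{ad}}
\def\ind{\operatorname{ind}}
\def\ex{\operatorname{ex}}
\def\Lie{\operatorname{Lie}}
\def\dv{\operatorname{div}}
\let\phi=\varphi
\let\epsilon=\varepsilon

\title{Representing Lie algebra generators by polynomials\\ in a Weyl algebra of the least possible rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Durov, Meljanac, Samsarov and \v Skoda embedded the enveloping algebra of an $n$-dimensional Lie algebra $\g$ into formal power series over the Weyl algebra $A_n$. We replace the series by polynomials, and $n$ by the least possible number. Over an algebraically closed field of characteristic zero, $\Uenv(\g)$ embeds into $A_m$ if and only if $m\geq\frac12(n+\ind\g)+f(\g)$, where $f(\g)$ is half the rank of an explicit alternating form. The term $f(\g)$ vanishes for algebraic Lie algebras, but is unbounded in general. The least rank is attained by first order operators, and it is smaller than $n$ unless $\g$ is abelian. The same holds for split Lie algebras over any field of characteristic zero.

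The embedding is induced from a family of polarizations, whose denominators are removed with the help of a torus action. The lower bound is proved by reduction modulo $p$. It also holds for differential operators with algebraic coefficients.
\end{abstract}

\section{Introduction and the statement of the main theorem}

Let $k$ be a field of characteristic zero, and let $A_m$ be the Weyl algebra over $k$ with generators $x_1,\ldots,x_m,\partial^1,\ldots,\partial^m$ and $[\partial^b,x_a]=\delta^b_a$. We study the following problem: given a Lie algebra $\g$ of finite dimension $n$, for which $m$ is the enveloping algebra $\Uenv(\g)$ a subalgebra of $A_m$?

Let $X^0_1,\ldots,X^0_n$ be a basis of $\g$, and let $\g_t$ be the Lie algebra over $k[t]$ with basis $X_i=tX_i^0$. The main theorem of \cite{DMSS} embeds $\Uenv(\g_t)$ into $A_n[[t]]$ by a universal formula involving Bernoulli numbers. It represents $X_i$ by an infinite series in $t$ which, after exchanging the roles of $x$ and $\partial$, is a vector field in $n$ variables. For complex Lie algebras an ordering parameter $\lambda$ is also allowed. We show that polynomials of degree one in $t$ suffice, and we determine how many variables are needed.

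Choose a faithful finite-dimensional representation of $\g$. Let $H$ be the smallest algebraic matrix group whose Lie algebra $\h$ contains $\g$. Then $H$ is connected and, by a theorem of Chevalley, $[\h,\h]=[\g,\g]$. Hence $H$ acts on $\g^*$, and every $\alpha\in\g^*$ defines an alternating form
$$\omega_\alpha(v,w)=\alpha([v,w]),\qquad v,w\in\h .$$
The stabilizer of $\alpha$ is $\h_\alpha=\{v\in\h\mid\omega_\alpha(v,\g)=0\}$. For generic $\alpha$, the dimension of $\g\cap\h_\alpha$ is the index $\ind\g$. We denote by $2f(\g)$ the rank of $\omega_\alpha$ on $\h_\alpha$ for generic $\alpha$, and put
\begin{equation}\label{eq:mu}
\mu(\g):=\frac{n+\ind\g}{2}+f(\g).
\end{equation}
This number does not change under extension of the field. The theorem below, applied over $\bar k$, shows that it does not depend on the representation.

Call $\g$ {\it split} if the representation can be chosen so that $H$ has a $k$-split maximal torus. Over an algebraically closed field every Lie algebra is split. Over any $k$, nilpotent Lie algebras, Lie algebras of triangular matrices and split semisimple Lie algebras are split.

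\medskip\noindent{\bf Main theorem.} {\it
{\rm(a)} Let $\g$ be split and $m=\mu(\g)$. There are polynomials $\psi_i,\phi_{ia}\in k[x_1,\ldots,x_m]$ such that, for every $\lambda\in k$, the formula
\begin{equation}\label{eq:main}
X_i\mapsto\psi_i+t\sum_{a=1}^m\bigl(\lambda\,\phi_{ia}\partial^a+(1-\lambda)\,\partial^a\phi_{ia}\bigr)
\end{equation}
extends to an embedding of $k[t]$-algebras $\Uenv(\g_t)\hookrightarrow A_m[t]$. At $t=1$ it gives an embedding $\Uenv(\g)\hookrightarrow A_m$. The $n$ polynomials $\psi_i+\sum_a\phi_{ia}\eta^a\in k[x,\eta]$ are algebraically independent.

{\rm(b)} Let $\g$ be arbitrary. If $\Uenv(\g)$ embeds into the algebra $\calD(X)$ of differential operators on a smooth, geometrically irreducible affine variety $X$ over $k$, then $\dim X\geq\mu(\g)$.

In particular, for split $\g$,
$$\fbox{$\Uenv(\g)$ embeds into $A_m$ \ if and only if \ $m\geq\mu(\g)$.}$$
}

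If $\g=\h$, then $\h_\alpha$ is the radical of $\omega_\alpha$, so the least rank is $\frac12(n+\ind\g)$. This simpler formula is false in general, and already fails in dimension five (\refpt{p:example}). For every nonabelian $\g$ we have $\mu(\g)<n$ (\refpt{p:less}).

The last assertion of (a) is the deformation property of~\eqref{eq:main}. The elements $x_a$ and $\eta^a=t\partial^a$ generate over $k[t]$ a deformation of $k[x,\eta]$. Inside it, $\Uenv(\g_t)$ deforms a polynomial subalgebra in $n$ variables. The normalization $X_i\equiv x_i \bmod t$ of \cite{DMSS} of course requires $m\geq n$.

\medskip
The closest earlier results known to us are the following. Over an algebraically closed field, {\sc Makedonskyi} \cite{Mak} realized every $\g$ by everywhere independent polynomial vector fields in $n$ variables. This gives $\Uenv(\g)\subset A_n$. For semisimple $\g$, an embedding of rank $\frac12(n+\ind\g)$ is provided by the work of {\sc Conze} \cite{Conze}. For algebraic $\g$, this number is suggested by the conjecture of {\sc Gelfand} and {\sc Kirillov} \cite{GK} on the skew field of fractions of $\Uenv(\g)$. That conjecture holds for solvable algebraic $\g$ \cite{Joseph74,McC} and fails in general \cite{AOV,Premet}; see \cite{Joseph77,Nghiem} for related work on these skew fields. Statements about skew fields allow denominators, and so do not give embeddings into $A_m$. Local realizations by first order operators are classically obtained from polarizations, see {\sc Shirokov} \cite{Shirokov}. In the other direction, {\sc Yakimova} \cite{Yak} found in every $\Uenv(\g)$ a commutative subalgebra of transcendence degree $\frac12(n+\ind\g)$. A commutative subalgebra of $A_m$ has transcendence degree at most $m$ (see \cite{Bavula}), so her theorem gives $m\geq\frac12(n+\ind\g)$. What we add is the polynomial embedding of least rank for all split $\g$, and the term $f(\g)$ in the lower bound.

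Part (a) occupies Sections \ref{s:moment}--\ref{s:denominators}. It uses a descending chain of subalgebras due to {\sc Duflo} \cite{Duflo}, the polarizations of {\sc Vergne}, and a lemma of {\sc Gromov} and {\sc Winkelmann} \cite{Wink}. Part (b) is proved in Section~\ref{s:lower}. Section~\ref{s:examples} contains examples, one of which shows that (a) is false without the splitting hypothesis.

\medskip
{\it Notation.} Density and dominance are understood over $\bar k$. A subscript $K$ denotes extension of scalars to $K$. The symbol $\perp$ denotes the orthogonal in $\h$ with respect to the form $\omega_\alpha$ under consideration. We write $\Uenv_N$ for the standard filtration of an enveloping algebra, and $S(\g)$ for the symmetric algebra. Standard facts on algebraic groups are taken from \cite{Borel}.

\section{Reduction to the dominance of a moment map}\label{s:moment}

\nxpoint\label{p:real} A {\bf realization} of a Lie algebra $\fr l$ in $m$ variables is a Lie algebra homomorphism $\theta:\fr l\to A_m$ of the form $\theta(v)=\xi_v+\psi_v$, where $\xi_v$ is a polynomial vector field and $\psi_v$ a polynomial. It is {\bf graded} if one can assign integer degrees $\delta_a$ to $x_a$, and $-\delta_a$ to $\partial^a$, so that all $\xi_v$ have degree $0$ and all $\psi_v$ have degree $1$.

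The polynomials $\sigma(v)=\psi_v+\sum_a\xi_v(x_a)\eta^a$ define a homomorphism of Poisson algebras $\sigma:S(\fr l)\to k[x,\eta]$, hence a {\bf moment map} $J:\bbA^{2m}\to\fr l^*$. For $c\in\bbA^m$, let $\fr l_c=\{v\mid\xi_v(c)=0\}$ be the isotropy subalgebra. By linear algebra,
\begin{equation}\label{eq:image}
J(\{c\}\times\bbA^m)=\{\chi\in\fr l^*\mid\chi(v)=\psi_v(c)\mbox{ for all }v\in\fr l_c\}.
\end{equation}

\nxpoint\label{p:stable} A {\bf pair} $(H,\g)$ consists of a connected linear algebraic group $H$ over $k$ and a subspace $\g$ with $[\h,\h]\subset\g\subset\h$. For a realization $\theta$ of $\h$, let $Y(\theta)$ be the closure of the image of the composite $\bbA^{2m}\to\h^*\to\g^*$. We call $\theta$ {\bf dominant on $\g$} if $Y(\theta)=\g^*$.

{\bf Lemma.} {\it If $\theta$ is graded, then $Y(\theta)$ is stable under $H$ and under scalar multiplication.}

{\it Proof.} The ideal of $Y(\theta)$ is the kernel of $\sigma$ on $S(\g)$. It is stable under $\ad\h$, since $\sigma$ is Poisson. It is homogeneous, since all $\sigma(v)$ have degree $1$ if we put $\deg\eta^a=1-\delta_a$. Q.E.D.

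\nxpoint\label{p:inject} {\bf Proposition.} {\it Let $\theta$ be graded and dominant on $\g$, and write $\theta(X^0_i)=\psi_i+\sum_a\phi_{ia}\partial^a$. Then these polynomials satisfy all assertions of part {\rm(a)} of the main theorem.}

{\it Proof.} Dominance says that $\sigma$ is injective on $S(\g)$, which is the algebraic independence. Put $\xi'_v=\xi_v+(1-\lambda)\dv\xi_v$. Formula \eqref{eq:main} reads $tv\mapsto\psi_v+t\xi'_v$. Since $\dv[\xi_v,\xi_w]=\xi_v(\dv\xi_w)-\xi_w(\dv\xi_v)$, we have
$$[\psi_v+t\xi'_v,\psi_w+t\xi'_w]=t(\psi_{[v,w]}+t\xi'_{[v,w]}).$$
Thus we get a homomorphism from $\Uenv(\g_t)$ to the $k[t]$-algebra generated by the $x_a$ and $t\partial^a$. Both algebras are free over $k[t]$, and modulo $t$ the homomorphism is $\sigma$. Hence it is injective.

For $t=1$, filter $A_m$ by giving $x_a$ degree $\delta_a$ and $\partial^a$ degree $1-\delta_a$. The associated graded algebra is the commutative algebra $k[x,\eta]$. The operator $\psi_v+\xi'_v$ has degree at most $1$, with symbol $\sigma(v)$, because $\dv\xi_v$ has degree $0$. So the associated graded map of $\Uenv(\g)\to A_m$ is again $\sigma$. Q.E.D.

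\nxpoint\label{p:induction} (Induction) We recall the usual induction of realizations, in a form which stays polynomial. Realizations over a commutative $k$-algebra $R$ are defined as in \refpt{p:real}, and are $R$-linear. Let $\fr l=\fr n\oplus\fr q$ be a Lie algebra over $R$ which is the direct sum, as a module, of two subalgebras. We assume that either $R=k$ and $\fr n$ is the Lie algebra of a unipotent group, or $\fr n$ is free of rank one. We also assume that $\fr n$ acts nilpotently on $\fr l$.

Let $y=\sum y_ib_i$ be the generic element of $\fr n$. For $a\in\fr n$, let $L(a)$ be the derivative in the direction $\frac{\ad y}{1-e^{-\ad y}}(a)$. These are the left-invariant vector fields in exponential coordinates. They are given by the Bernoulli series of \cite{DMSS}, which terminates here. With $v(y):=e^{-\ad y}v$ for $v\in\fr l$, they satisfy
$$[L(a),L(a')]=L([a,a']),\qquad L(a)\,v(y)=-[a,v(y)].$$
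Given a realization $\theta$ of $\fr q$, extend $L$ and $\theta$ linearly over $R[y_1,y_2,\ldots]$. Write $v(y)=a+b$ with components in $\fr n$ and $\fr q$, and put
\begin{equation}\label{eq:ind}
\theta'(v)=-L(a)+\theta(b).
\end{equation}

{\bf Lemma.} {\it $\theta'$ is a realization of $\fr l$. Its isotropy subalgebra at a point $(y,x)=(0,c)$ is $\fr q_c$, and on $\fr q_c$ its function part takes the same values as that of $\theta$ at $c$. If $R=k$ and $\theta$ is graded, then $\theta'$ is graded, with $\deg y_i=0$.}

{\it Proof.} Let $w(y)=a'+b'$. Then
$$[\theta'(v),\theta'(w)]=L\bigl([a,a']+L(a)a'-L(a')a\bigr)+\theta\bigl([b,b']-L(a)b'+L(a')b\bigr).$$
On the other hand,
$$L(a)w(y)-L(a')v(y)=-[a,w(y)]+[a',v(y)]=-[v,w](y)-[a,a']+[b,b'].$$
Substituting the two components of this identity gives $\theta'([v,w])$. The other assertions are read off from \eqref{eq:ind}, since at $y=0$ the field $L(a)$ is the derivative in the direction $a$. Q.E.D.

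\section{Removing tori from the generic stabilizer}

\nxpoint\label{p:drho} For a pair $(H,\g)$, let $2d$ be the generic rank of $\omega_\alpha$ on $\h$, and let $\rho$ be the codimension of a generic $H$-orbit in $\g^*$. Put
$$\mu(H,\g):=d+\rho .$$
For the pair of the introduction this equals $\mu(\g)$. Indeed, let $\alpha$ be generic. We have $\h_\alpha=\g^\perp$ and $\h_\alpha^\perp=\g+\h^\perp$. The restrictions of $\omega_\alpha$ to these two spaces have the same radical, and have ranks $2f(\g)$ and $n-\ind\g$. Therefore
$$2f(\g)-(n-\ind\g)=\dim\h_\alpha-\dim\h_\alpha^\perp=2d-2(n-\rho),$$
which is the required equality.

By \refpt{p:inject}, part (a) of the main theorem follows from the next statement.

\nxpoint\label{p:existence} {\bf Theorem.} {\it Let $(H,\g)$ be a pair such that $H$ has a split maximal torus $T$. Then $\h$ has a graded realization in $\mu(H,\g)$ variables which is dominant on $\g$.}

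\nxpoint\label{p:reduced} Call the pair {\bf reduced} if $H\cdot(\g^*)^S$ is not dense in $\g^*$ for any nontrivial subtorus $S\subset T$. There are only finitely many subspaces $(\g^*)^S$, since each is a sum of weight spaces. So, for a reduced pair, the closures of the sets $H\cdot(\g^*)^S$ with $S\neq1$ have a nonempty open complement $O\subset\g^*$. Over an algebraically closed field every torus of $H$ is conjugate into $T$. Hence, for every field $K\supset k$ and every $\alpha\in O(K)$, the identity component of the stabilizer $H_\alpha$ is unipotent.

\nxpoint {\bf Proposition.} {\it It suffices to prove \refpt{p:existence} for reduced pairs.}

{\it Proof.} Choose $S\subset T$ of maximal dimension such that $H\cdot(\g^*)^S$ is dense. Let $C$ be the centralizer of $S$ in $H$, and put $\fr a=\g\cap\fr c$. A generic cocharacter of $S$ gives a decomposition $\h=\h_-\oplus\fr c\oplus\h_+$ according to the sign of the weights. We have $\h_\pm\subset[\h,\h]\subset\g$, and we identify $\fr a^*$ with $(\g^*)^S$.

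Let $\alpha\in\fr a^*$ be generic. By density, $\alpha$ lies in any prescribed $H$-stable dense open subset of $\g^*$, and $\h\alpha+\fr a^*=\g^*$. Thus, for every nonzero weight $\beta$ of $S$, the map $\h_\beta\to(\h_{-\beta})^*$ given by $\omega_\alpha$ is onto. This holds for $-\beta$ too, so the map is bijective. Consequently $d(H,\g)=\dim\h_-+d(C,\fr a)$ and $\rho(H,\g)=\rho(C,\fr a)$.

The torus $S$ is central in $C$, and a Levi decomposition shows that $\fr s\cap[\fr c,\fr c]=0$. Choose linear forms $\zeta_1,\ldots,\zeta_r$ on $\fr c$ which vanish on $[\fr c,\fr c]$ and restrict to a basis of $(\fr a\cap\fr s)^*$. Let $\bar C=C/S$, and let $\bar{\fr a}$ be the image of $\fr a$ in $\bar{\fr c}$. Then
\begin{equation}\label{eq:splitA}
\fr a^*=k\zeta_1\oplus\cdots\oplus k\zeta_r\oplus\bar{\fr a}^*.
\end{equation}
The $\zeta_i$ are $C$-invariant and do not contribute to $\omega_\alpha$. Hence
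$$\mu(H,\g)=\dim\h_-+r+\mu(\bar C,\bar{\fr a}).$$
The pair $(\bar C,\bar{\fr a})$ is reduced. Indeed, suppose that $\bar C\cdot(\bar{\fr a}^*)^{S'/S}$ is dense for a subtorus $S'\supset S$ of $T$. By \eqref{eq:splitA}, $C\cdot(\fr a^*)^{S'}$ is dense in $\fr a^*$. So $H\cdot(\g^*)^{S'}$ is dense in $\g^*$, and $S'=S$.

Let $\bar\theta$ be a realization of $\bar{\fr c}$ as in \refpt{p:existence}. Take new variables $w_1,\ldots,w_r$ of degree $1$. Define a graded realization of $\fr q=\fr c\oplus\h_+$ which vanishes on $\h_+$ and sends $v\in\fr c$ to $\bar\theta(\bar v)+\sum\zeta_i(v)w_i$. Induce it to $\h$ by \refpt{p:induction}, with $\fr n=\h_-$. The result is a graded realization $\theta$ in $\mu(H,\g)$ variables. By \eqref{eq:image} and \eqref{eq:splitA}, $Y(\theta)$ contains $\fr a^*$. By \refpt{p:stable} it is all of $\g^*$. Q.E.D.

\section{Polarizations over a field of parameters}\label{s:polar}

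In this section and the next, the pair $(H,\g)$ is reduced and $T$ is split. Fix a Borel subgroup $B=TU$ of $H$, with unipotent radical $U$. Let $U^-$ be the opposite maximal unipotent subgroup of a Levi subgroup containing $T$, so that $\h=\fr u^-\oplus\fr t\oplus\fr u$.

\nxpoint\label{p:coiso} {\bf Lemma.} {\it Let $K\supset k$ be a field and $\alpha\in O(K)$. There is a unipotent $K$-subgroup $M\subset H_K$ such that $\fr m^\perp\subset\fr m$. It is normalized by all elements of $H(\bar K)$ which preserve the line $\bar K\alpha$.}

{\it Proof.} Following Duflo, define algebraic subalgebras $\h_j$ by
$$\h_0=\h_K,\qquad\h_{j+1}=\fr n_j+(\h_j\cap\fr n_j^\perp),$$
where $\fr n_j$ is the Lie algebra of the unipotent radical of the connected group with Lie algebra $\h_j$. The second summand is the stabilizer in $\h_j$ of a linear form on $\fr n_j$, so it is algebraic. The $\h_j$ decrease and the $\fr n_j$ increase. Let $\h_\infty$ and $\fr m$ be their final values. They are defined over $K$ and depend only on the line through $\alpha$. We may now extend scalars to $\bar K$.

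We claim that $\h_j^\perp\subset\h_j$ and that $\h_j^\perp$ consists of nilpotent elements. For $j=0$ this holds because $\h^\perp\subset\h_\alpha$. Assume it for $j$. Both $\h_j$ and $\fr n_j^\perp$ contain the radical of the form, so
$$\h_{j+1}^\perp=\fr n_j^\perp\cap(\h_j^\perp+\fr n_j).$$
This space lies in $\fr n_j^\perp\cap\h_j\subset\h_{j+1}$. Its elements are nilpotent modulo $\fr n_j$, hence nilpotent. This proves the claim.

It remains to show that $\h_\infty=\fr m$. Extend $\alpha$ to a linear form $\chi$ on $\h$, and let $\chi'$ range over the linear forms which agree with $\chi$ on $\fr m$. Since $[\h_j,\fr n_j]\subset\fr m$, each $\chi'$ defines the same chain as $\chi$. For generic $\chi'$ we have $\chi'|_\g\in O$, so the claim applies to $\chi'$ as well.

Now $\h_\infty=\fr m+(\h_\infty\cap\fr m^\perp)$. A Levi subalgebra $\fr l$ of the second summand is reductive and satisfies $\h_\infty=\fr l\oplus\fr m$ and $\chi'([\fr l,\fr m])=0$. The restriction $\chi'|_{\fr l}$ is arbitrary. For generic $\chi'$ its stabilizer in $\fr l$ is therefore the Lie algebra of a maximal torus. This stabilizer is orthogonal to $\h_\infty$ with respect to $\chi'$, so by the claim it consists of nilpotent elements. Thus $\fr l=0$. Q.E.D.

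\nxpoint\label{p:param} (Parameters) Put $\hat H=H\times\Gm$ and $\hat T=T\times\Gm$. The factor $\Gm$ acts on $\g^*$ and $\h^*$ by scalars, and trivially on $\h$. The codimension of a generic $\hat H$-orbit in $\g^*$ is
\begin{equation}\label{eq:s}
s=\rho-1+\epsilon,\qquad\epsilon\in\{0,1\},
\end{equation}
where $\epsilon=1$ exactly when $\alpha\in\h\alpha$ for generic $\alpha$.

Choose $\alpha_0\in O(k)$ at which the rank of $\omega_\alpha$ and the dimensions of the $H$-orbit and of the $\hat H$-orbit are maximal. Let $\alpha_1,\ldots,\alpha_s$ span a complement of the tangent space to $\hat H\alpha_0$. Put
$$K=k(z_1,\ldots,z_s),\qquad\alpha=\alpha_0+\sum z_i\alpha_i\in O(K).$$
The same three numbers are maximal at $\alpha$. As a rational map $\bbA^s\to\g^*$, the element $\alpha$ has the property
\begin{equation}\label{eq:dense}
\mbox{the $\hat H$-translates of the values $\alpha(z)$ are dense in $\g^*$.}
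\end{equation}
This property is preserved if we translate $\alpha$ by an element of $\hat H(K)$, or compose it with a dominant map $\bbA^s\to\bbA^s$.

\nxpoint\label{p:borel} {\bf Lemma.} {\it After translating $\alpha$ by an element of $H(K)$, we have $\fr u_K^\perp\subset\fr u_K$, and $\alpha$ is fixed by a subtorus $\hat S\subset\hat T$ of dimension $\epsilon$ which meets $T$ in a finite group.}

{\it Proof.} If $\epsilon=0$, put $\hat S=1$. If $\epsilon=1$, the stabilizer $\hat H_\alpha$ maps onto $\Gm$, and the kernel has unipotent identity component. A maximal $K$-torus $\hat S$ of $\hat H_\alpha$ is then isogenous to $\Gm$, hence split.

In both cases the projection $S_1$ of $\hat S$ to $H_K$ normalizes the group $M$ of \refpt{p:coiso}. The connected solvable group $S_1M$ is split over $K$, so it fixes a $K$-point of the complete variety $H/B$ \cite[15.2]{Borel}. By the Bruhat decomposition this point lifts to $H(K)$. After conjugation we thus have $S_1M\subset B_K$, and $M\subset U_K$. A further conjugation by $U(K)$ moves $S_1$ into $T_K$. Then $\hat S\subset\hat T_K$, and $\hat S$ is defined over $k$ because $\hat T$ is split. Finally $\fr u_K^\perp\subset\fr m^\perp\subset\fr m\subset\fr u_K$. Q.E.D.

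\nxpoint\label{p:flag} (A flag through a polarization) Let $N=\dim\fr u$. Choose a complete flag $(\fr u_j)$ of $B$-stable ideals of $\fr u$, and extend scalars to $K$. By Vergne's theorem \cite[1.12]{Dixmier}, the subspace $\fr p=\sum_j(\fr u_j\cap\fr u_j^\perp)$ is a subalgebra, and it is maximal isotropic in $\fr u_K$. Since $\fr u_K^\perp\subset\fr u_K$, it is maximal isotropic in $\h_K$. Its codimension in $\fr u_K$ is therefore
\begin{equation}\label{eq:e}
e=\dim\fr u-\dim\h+d=d-\dim\fr u^--\dim T.
\end{equation}
Omitting repetitions among the subalgebras $\fr p\cap\fr u_j$ and $\fr p+\fr u_j$, we obtain a flag of subalgebras
$$0=\fr q_0\subset\fr q_1\subset\cdots\subset\fr q_N=\fr u_K,\qquad\dim\fr q_j=j,\qquad\fr q_{N-e}=\fr p.$$
All of them are stable under $\hat S$.

Extend $\alpha$ to $\chi\in\h_K^*$ by zero on a $T$-stable complement of $\g$ in $\h$. Then $\chi$ is fixed by $\hat S$, and $\chi([\fr p,\fr p])=0$.

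\section{Clearing the denominators and end of the construction}\label{s:denominators}

The form $\chi$ and the flag $(\fr q_j)$ depend rationally on $z$. We now spread them along the orbits of $\hat T$, in such a way that they become polynomial on a whole affine space. We begin with the lemma of Gromov and Winkelmann, whose short proof we include.

\nxpoint\label{p:wink} {\bf Lemma.} {\it If $Z\subset\bbA^s$ is closed of codimension at least two, there is a dominant polynomial map $\bbA^s\to\bbA^s$, defined over $k$, whose image misses $Z$.}

{\it Proof.} Choose a $k$-point $c\notin Z$. A generic line through $c$ misses the projective closure of $Z$. If $v$ is the direction of such a line, then $Z+\bar kv$ is closed and does not contain $c$. So there is a polynomial $F_v$, invariant under translations along $v$, which vanishes on $Z$ but not at $c$. The automorphisms $g_v(a):z\mapsto z+aF_v(z)v$ fix $Z$ pointwise, and so preserve its complement. Take a basis $v_1,\ldots,v_s$ of $k^s$ consisting of such directions. The map $(a_1,\ldots,a_s)\mapsto g_{v_1}(a_1)\cdots g_{v_s}(a_s)(c)$ misses $Z$, and its differential at $0$ is invertible. Q.E.D.

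\nxpoint\label{p:weights} (Making the weights positive) Let $\Gamma$ be the character lattice of $\hat T/\hat S$. Its rank is
\begin{equation}\label{eq:l}
l=\dim T+1-\epsilon.
\end{equation}
Let $\pi_j\in\bigwedge^j\fr u_K$ be a Pl\"ucker vector of $\fr q_j$. Since $\hat S$ fixes $\chi$ and the lines $K\pi_j$, the $\hat T$-weights occurring in $\chi$ lie in $\Gamma$. So do the differences of the weights occurring in each $\pi_j$.

The factor $\Gm$ of $\hat T$ defines a linear form on $\Gamma$ which equals $1$ on all weights of $\chi$. Perturbing it and multiplying by an integer, we get $\nu:\Gamma\to\bbZ$ which is positive on the weights of $\chi$, and does not vanish on any of the above nonzero differences. Each $\pi_j$ then has a unique lowest weight $\beta_j$ with respect to $\nu$. Write
$$\chi=\sum_{\beta\in\Gamma}\chi_\beta,\qquad\pi_j=\sum_{\beta\in\Gamma}\pi_{j,\beta},$$
where $\chi_\beta$ has weight $\beta$ and $\pi_{j,\beta}$ has weight $\beta_j+\beta$. Thus $\pi_{j,0}\neq0$, and all other components which occur have $\nu(\beta)>0$.

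There is a basis of $\Gamma$ in which all these finitely many $\beta$ have nonnegative coordinates. To see this we may assume that $\nu$ is primitive. Complete it to a basis $\nu,\nu_2,\ldots,\nu_l$ of the dual lattice, add a large multiple of $\nu$ to each $\nu_i$, and take the dual basis. Let $\tau_1,\ldots,\tau_l$ be the corresponding coordinates on $\hat T/\hat S$. Each $\beta$ which occurs is now a monomial $\tau^\beta$ with nonnegative exponents.

\nxpoint (Removing the poles) Rescale $\pi_j$ so that the coordinates of $\pi_{j,0}$ are polynomials in $z$ without a common factor. Let $F\in k[z]$ be a common denominator of the coordinates of $\chi$ and of all $\pi_j$. Lift $\nu$ to a cocharacter of $\hat T$, and translate $\chi$ and the flag by $\nu(F)\in\hat T(K)$. After rescaling the $\pi_j$, this multiplies $\chi_\beta$ and $\pi_{j,\beta}$ by $F^{\nu(\beta)}$. All components become polynomial, and $\pi_{j,0}$ is unchanged.

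The set of points where some $\pi_{j,0}$ vanishes has codimension at least two. After the substitution given by \refpt{p:wink}, we may assume that {\it no $\pi_{j,0}$ vanishes anywhere on $\bbA^s$}. Property \eqref{eq:dense} still holds for $\alpha=\chi|_\g$.

\nxpoint\label{p:family} (The polynomial family) Let $R=k[\tau_1,\ldots,\tau_l,z_1,\ldots,z_s]$. The torus $\hat T$ acts on $\bbA^{l+s}$, by multiplication on the coordinates $\tau$ and trivially on $z$. Put
$$\tilde\chi=\sum_\beta\tau^\beta\chi_\beta\in\h^*\otimes R,\qquad\tilde\pi_j=\sum_\beta\tau^\beta\pi_{j,\beta}\in\bigwedge\nolimits^j\fr u\otimes R.$$
Where all $\tau_i\neq0$, these are the translates of $\chi$ and, up to a scalar, of $\pi_j$ by the point $\tau\in\hat T/\hat S$.

The vector $\tilde\pi_j$ vanishes nowhere, because its component of weight $\beta_j$ is $\pi_{j,0}$. Hence it defines a morphism from $\bbA^{l+s}$ to a Grassmannian, that is, a direct summand $\tilde{\fr q}_j\subset\fr u\otimes R$ of rank $j$. These summands form a $\hat T$-stable flag of subalgebras, and $\tilde\chi$ is a character of $\tilde{\fr p}:=\tilde{\fr q}_{N-e}$. Indeed, these are closed conditions which hold generically.

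The modules $\tilde{\fr q}_j/\tilde{\fr q}_{j-1}$ are projective of rank one, hence free. The units of $R$ are constants, so a generator is an eigenvector of $\hat T$. Lift it to an eigenvector $b_j\in\tilde{\fr q}_j$. Then $\tilde{\fr q}_j=Rb_j\oplus\tilde{\fr q}_{j-1}$.

\nxpoint (Proof of Theorem \refpt{p:existence}) The character $\tilde\chi:\tilde{\fr p}\to R$ is a realization over $R$ in zero variables. Induce it successively to $\tilde{\fr q}_{N-e+1},\ldots,\tilde{\fr q}_N$, using \refpt{p:induction} with $\fr n=Rb_j$ and a new variable $y_j$ at each step. Restrict the result to $\fr u\subset\fr u\otimes R$. We obtain a realization $\theta$ of $\fr u$ over $k$ in the $l+s+e$ variables $\tau,z,y$. It involves no derivatives with respect to $\tau$ or $z$.

Let $\hat T$ act on $y_j$ so that $y_jb_j$ is invariant. Grade everything by the weights of the factor $\Gm$, with the sign for which the polynomials $\tilde\chi(v)$, $v\in\h$, have degree $1$. The map $\tilde\chi$ commutes with $T$ and raises the degree by one. The operators $e^{-y_j\ad b_j}$ in \eqref{eq:ind} commute with $\hat T$. It follows that $\theta$ is $T$-equivariant and graded.

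For $v\in\fr t$, let $\theta(v)$ be the derivation by which $v$ acts on $k[\tau,z,y]$. It has degree $0$. By equivariance, $[\theta(v),\theta(w)]=\theta([v,w])$ for $w\in\fr u$. So $\theta$ is now a graded realization of $\fr b=\fr t\oplus\fr u$. Finally, induce it to $\h$ with $\fr n=\fr u^-$. By \eqref{eq:s}, \eqref{eq:e} and \eqref{eq:l}, the number of variables is
$$\dim\fr u^-+e+l+s=d+\rho=\mu(H,\g).$$

To prove dominance, consider a point where all $\tau_i=1$, where $z$ is arbitrary, and where the remaining variables vanish. By \refpt{p:induction}, its isotropy subalgebra lies in $\fr b$. It lies in $\fr u$, since $\fr t\cap\Lie\hat S=0$ and so $\fr t$ acts freely on the coordinates $\tau$ at this point. By \refpt{p:induction} again, it is the fibre of $\tilde{\fr p}$, and the function part restricts on it to $\chi(z)$. By \eqref{eq:image}, $\chi(z)$ is a value of the moment map. Thus $Y(\theta)$ contains all values $\alpha(z)$, and $Y(\theta)=\g^*$ by \refpt{p:stable} and \eqref{eq:dense}. Q.E.D.

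This proves part (a) of the main theorem.

\section{The lower bound by reduction modulo $p$}\label{s:lower}

Let $\Phi:\Uenv(\g)\to\calD(X)$ be an embedding, and $m=\dim X$. Extending scalars, we assume that $k$ is algebraically closed. The pair $(H,\g)$ is that of the introduction, and $d,\rho$ are as in \refpt{p:drho}.

The nilpotent part of an element of $\g$ need not belong to $\Uenv(\g)$. Modulo a suitable prime it does, up to a central element. This is the source of the term $f(\g)$.

\nxpoint\label{p:Hprime} (Nilpotent parts) Let $H'$ be the product of $[H,H]$ and the unipotent radical of $H$. It is connected, has no nontrivial characters and contains all unipotent elements, and $H/H'$ is a torus.

{\it The Lie algebra $\h'$ is spanned by the nilpotent parts of the elements of $\g$, and $\h=\g+\fr t$ for any maximal torus $T$.} Indeed, $[\h,\h]\subset\g$ is spanned by nilpotent elements, by the Levi decomposition. The group $H/[H,H]$ is the product of the image of $T$ and a vector group. By minimality of $H$, the algebra $\g$ projects onto the Lie algebra of the vector group. The projection of an element is the image of its nilpotent part. Both assertions follow.

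\nxpoint\label{p:dk} Let $2d'$ be the generic rank of $\omega_\alpha$ on $\h'$, and let $\kappa$ be the codimension of a generic $H'$-orbit in $\g^*$.

{\bf Lemma.} $d'+\kappa\geq\mu(\g)$.

{\it Proof.} Let $\alpha$ be generic, and let $S$ be a maximal torus of $H_\alpha$. Then $\h_\alpha=\fr s+(\h_\alpha\cap\h')$. Moreover $\fr s\subset\h^\perp$, because $[\fr s,\h]$ is the sum of the nonzero weight spaces of $S$, on which $\alpha$ vanishes. Let $r$ be the codimension of $\h'+\fr s$ in $\h$. Then $\kappa-\rho=\dim\h\alpha-\dim\h'\alpha=r$. The rank of $\omega_\alpha$ on $\h'+\fr s$ is $2d'$, so $d\leq d'+r$. Q.E.D.

It therefore suffices to prove that $m\geq d'+\kappa$.

\nxpoint\label{p:semicentre} The algebra $E_0=\Uenv(\g)^{H'}$ is spanned by semi-invariants, because $H/H'$ is a torus. Hence it is commutative, by the commutativity of the semicentre of $\Uenv(\g)$ \cite[4.3.5]{Dixmier}.

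By Rosenlicht's theorem, the field of rational $H'$-invariants on $\g^*$ has transcendence degree $\kappa$. Since $H'$ is connected and has no nontrivial characters, this is the field of fractions of $S(\g)^{H'}$. By symmetrization, $\dim(E_0\cap\Uenv_N)\geq cN^\kappa$ for some $c>0$ and all large $N$.

\nxpoint\label{p:exponents} (Exponents) Shrinking $X$, we assume that it has \'etale coordinates $x_1,\ldots,x_m$ which vanish at a point $o$. Every operator is uniquely a sum $P=\sum_\beta a_\beta\partial^\beta$. Order $\bbN^m$ first by total degree and then lexicographically. For $P\neq0$, let $\beta$ be the largest index with $a_\beta\neq0$. Let $\gamma$ be the smallest exponent in the Taylor series of $a_\beta$ at $o$. Put $\ex P=(\gamma,\beta)\in\bbN^{2m}$, and call the corresponding Taylor coefficient the leading coefficient of $P$.

We have $\ex(PQ)=\ex P+\ex Q$. Operators with distinct exponents are linearly independent. By Gaussian elimination, the number of exponents of a finite-dimensional space of operators equals its dimension.

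{\bf Lemma.} {\it Let $E\subset\Uenv(\g)$ be a subalgebra with $\dim(E\cap\Uenv_N)\geq cN^r$ for some $c>0$ and all large $N$. Then $\Phi(E)$ contains $r$ elements with linearly independent exponents.}

{\it Proof.} Fix an embedding of $X$ into an affine space. The operators in $\Phi(\Uenv_N)$ have order $O(N)$, and their coefficients are restrictions of polynomials of degree $O(N)$. By B\'ezout's theorem, a nonzero coefficient vanishes at $o$ to order $O(N)$. So all exponents of $\Phi(\Uenv_N)$ have size $O(N)$. If the exponents of $\Phi(E)$ spanned a lattice of rank less than $r$, we would get $\dim(E\cap\Uenv_N)=O(N^{r-1})$. Q.E.D.

\nxpoint\label{p:spread} (Choice of the prime) By the lemma, choose $u_1,\ldots,u_n\in\Uenv(\g)$ and $c_1,\ldots,c_\kappa\in E_0$ so that, in each of the two families, the images under $\Phi$ have linearly independent exponents. By \refpt{p:Hprime}, we can choose $v_1,\ldots,v_{2d'}\in\g$, with Jordan decompositions $v_j=s_j+w_j$ into semisimple and nilpotent parts, such that
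$$\Delta=\det\bigl([w_i,w_j]\bigr)\in S(\h)$$
is nonzero. Indeed, an alternating matrix of rank $2d'$ has a nonzero principal minor of that size.

Fix a basis of $\h$ extending a basis of $\g$. There is a finitely generated subring $R\subset k$ with the following properties.
\begin{itemize}
\item[(i)] The Lie algebras $\g\subset\h$ and the elements $u_i,c_i,v_j,s_j,w_j$ are defined over $R$. Each $\ad s_j$ is diagonalizable over $R$.
\item[(ii)] The variety $X$ has a smooth affine model over $R$ with geometrically integral fibres. The point $o$, the \'etale coordinates and $\Phi$ are defined over $R$.
\item[(iii)] The leading coefficients of all $\Phi(u_i)$ and $\Phi(c_i)$, and one coefficient of $\Delta$, are units of $R$.
\end{itemize}
The ring $R$ maps to the prime field $\bbF_p$ for infinitely many $p$. Indeed, it maps to a number field by the Nullstellensatz, and a number field has infinitely many primes of degree one. Choose such a map with $p>\dim\h$, and with $p$ so large that the exponents of the $\Phi(c_i)$ remain linearly independent modulo $p$. A subscript $p$ will denote reduction.

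We get a homomorphism $\Phi_p$ from $\Uenv(\g_p)$ to $\calD_p=\bigoplus_\beta\mathcal O(X_p)\partial^\beta$, the algebra of crystalline differential operators. Exponents are defined in $\calD_p$ as before, and those of the $\Phi(u_i)$ and $\Phi(c_i)$ are unchanged by reduction.

{\it The map $\Phi_p$ is injective.} The ordered monomials in the $\Phi_p(u_i)$ have distinct exponents, so $\dim\Phi_p(\Uenv_N)$ grows like $N^n$. If the kernel contained a nonzero element of degree $r$, this dimension would be at most $\dim\Uenv_N-\dim\Uenv_{N-r}=O(N^{n-1})$.

\nxpoint\label{p:hatw} Put $\hat w_j=v_j-v_j^p\in\Uenv(\g_p)$. The eigenvalues of $\ad s_j$ on $\h_p$ lie in $\bbF_p$, and $(\ad w_j)^p=0$. Therefore
$$\ad(v_j^p)=(\ad v_j)^p=(\ad s_j)^p=\ad s_j\quad\mbox{on }\h_p .$$
Thus {\it $\hat w_j-w_j$ is central in $\Uenv(\h_p)$.} Let $E\subset\Uenv(\g_p)$ be the subalgebra generated by $\hat w_1,\ldots,\hat w_{2d'}$. Its elements commute with the $c_i$.

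{\bf Lemma.} {\it The $p^{2d'}$ ordered monomials $\hat w^\gamma$, $0\leq\gamma_j<p$, are linearly independent over the centre of $E$.}

{\it Proof.} The centre of $E$ lies in the centralizer $E'$ of the $w_j$ in $\Uenv(\h_p)$. The monomials $\hat w^\gamma$ and $w^\gamma$ are related by a unitriangular matrix with central entries. So it suffices to show that the $w^\gamma$ are independent over $E'$.

A nontrivial relation gives, on passing to top symbols, a nontrivial relation $\sum a_\gamma w^\gamma=0$ in $S(\h_p)$, where all $a_\gamma$ are killed by all $\ad w_j$. Since $\Delta\neq0$ modulo $p$, suitable combinations $D_i$ of the derivations $\ad w_j$ of the fraction field of $S(\h_p)$ satisfy $D_i(w_j)=\delta_{ij}$. Apply $D^\gamma$ for a maximal $\gamma$ with $a_\gamma\neq0$. We get $\gamma!\,a_\gamma=0$, which is impossible because all $\gamma_j<p$. Q.E.D.

\nxpoint (End of the proof) The algebra $\calD_p$ is a domain. Its centre $Z_0$ is generated by the $p$-th powers of the functions and of the $\partial^a$, and $\calD_p$ has rank $p^{2m}$ over $Z_0$ (see \cite{BMR}). Inverting the nonzero elements of $Z_0$ gives a central division algebra $W$ of dimension $p^{2m}$ over the fraction field $Z$ of $Z_0$.

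Let $L\subset W$ be the subfield generated over $Z$ by the commuting elements $\Phi_p(c_i)$. The exponents of the elements of $Z_0$ are divisible by $p$. The exponents of the monomials $\Phi_p(c)^\gamma$, $0\leq\gamma_i<p$, are pairwise incongruent modulo $p$. Hence these monomials are independent over $Z$, and $[L:Z]\geq p^\kappa$.

By the double centralizer theorem, the centralizer of $L$ in $W$ is a central division algebra over $L$ of dimension $p^{2m}/[L:Z]^2$. Its degree is thus at most $p^{m-\kappa}$. It contains $\Phi_p(E)\cong E$. So the domain $E$ satisfies the multilinear polynomial identities of matrices of size $p^{m-\kappa}$. By the theorems of Posner and Kaplansky \cite[Ch.~13]{MR}, the rank of $E$ over its centre is at most $p^{2(m-\kappa)}$. Comparing with \refpt{p:hatw} we get $d'\leq m-\kappa$. By \refpt{p:dk}, $m\geq\mu(\g)$. Q.E.D.

This proves part (b) of the main theorem. Applied over the field $k(t)$, it also shows that there is no $k[t]$-linear embedding $\Uenv(\g_t)\hookrightarrow A_m[t]$ with $m<\mu(\g)$.

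\section{The number $\mu(\g)$ and examples}\label{s:examples}

\nxpoint {\bf Proposition.} {\it If $\g$ contains the nilpotent parts of its elements, then $\mu(\g)=\frac12(n+\ind\g)$.}

{\it Proof.} We may assume $k=\bar k$. By \refpt{p:Hprime} we have $\h'\subset\g$. The proof of \refpt{p:dk} then gives $\h_\alpha\subset\h^\perp+\g$. So $\omega_\alpha$ vanishes on $\h_\alpha=\g^\perp$. Q.E.D.

\nxpoint\label{p:less} {\bf Proposition.} {\it If $\g$ is not abelian, then $\mu(\g)<n$.}

{\it Proof.} Assume $k=\bar k$, and let $\alpha$ be generic. We have $\mu(\g)=n-\dim\h\alpha+d$. Since $\h=\g+\fr t$ and $\fr t$ is isotropic,
$$2d\leq\dim\h\alpha+\dim\fr t\alpha\leq2\dim\h\alpha .$$
So $\mu(\g)\geq n$ forces $\h\alpha=\fr t\alpha$. The forms in $\fr t\alpha$ vanish on $\g^T$. Hence $\alpha([\h,\g^T])=0$ for generic $\alpha$, and $\g^T$ is central in $\h$.

A $T$-stable maximal semisimple subalgebra of $\h$ lies in $\g$ and has a Cartan subalgebra in $\g^T$, so it is zero. Thus $H$ is solvable, and $\g$ lies in the sum of the centre of $\h$ and the Lie algebra of the unipotent radical. This sum is algebraic, so it equals $\h$. Therefore $T$ is central, and $\g=\g^T$ is abelian. Q.E.D.

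\nxpoint\label{p:example} (The term $f(\g)$ is needed) Let $\g$ have basis $P,Q,Z,V,W$ and nonzero brackets
$$[P,Q]=Z,\qquad[P,V]=V,\qquad[Q,W]=W.$$
Let $\h$ be the product of the Heisenberg algebra $\langle P_0,Q_0,Z\rangle$ and the Lie algebras $\langle S_1,V\rangle$ and $\langle S_2,W\rangle$ of two copies of the affine group of the line. Embed $\g$ by $P=P_0+S_1$ and $Q=Q_0+S_2$. Taking Jordan parts shows that $\h$ is the algebraic hull of $\g$.

The generic rank of $\omega_\alpha$ is $4$ on $\g$ and $6$ on $\h$, and the generic $H$-orbits have dimension $4$. So $\ind\g=1$, $d=3$ and $\rho=1$. Hence $\frac12(n+\ind\g)=3$, while $\mu(\g)=4$. Thus $\Uenv(\g)$ does not embed into $A_3$. By \refpt{p:inject}, an embedding into $A_4$ is given by
$$P\mapsto x_1\partial^1+x_4\partial^3,\quad Q\mapsto x_2\partial^2+x_3,\quad Z\mapsto x_4,\quad V\mapsto x_1,\quad W\mapsto x_2 .$$
For the direct sum of $j$ copies of this algebra, $f$ equals $j$.

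\nxpoint\label{p:nonsplit} (The splitting hypothesis is needed in (a)) Let $D$ be a central division algebra of degree $3$ over $k$, for example with $k=\bbQ$. Let $\g$ be the Lie algebra of its elements of reduced trace zero. This is a form of $\fr{sl}_3$, so $\mu(\g)=5$.

A subalgebra $\fr l\subset\g$ of dimension at least $3$ lies in no subfield of $D$, and hence generates $D$. Over $\bar k$ it is then an irreducible subalgebra of $\fr{sl}_3$, that is, $\fr{sl}_3$ or $\fr{so}_3$. In the second case, the map $-1$ on $\fr l$ extends to a unique antiautomorphism of $D\otimes\bar k$. By uniqueness it is defined over $k$. This is impossible, since $D$ has order $3$ in the Brauer group. So $\fr l=\g$.

For a realization of $\g$ in five variables, the isotropy subalgebra of every $k$-point has dimension at least $3$, and so equals $\g$. All the vector fields therefore vanish, and the realization is zero because $\g$ is simple.

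\section{Conclusion and perspectives}

The least rank of a Weyl algebra containing $\Uenv(\g)$ is now known for every finite-dimensional Lie algebra over an algebraically closed field of characteristic zero, and for every split one over any field of characteristic zero. It cannot be lowered by using operators of higher order, or rational or algebraic coefficients. Unlike the formula of \cite{DMSS}, which holds over every ring containing $\bbQ$, our construction depends on choices and is made over a field.

Two questions are not settled here. For a nonsplit Lie algebra the lower bound holds, and it is attained after a finite extension of $k$. By \refpt{p:nonsplit} it need not be attained over $k$ by first order operators, and we do not know whether operators of higher order always attain it. We also do not know whether the bound $m\geq\mu(\g)$ holds for all embeddings into the skew field of fractions of $A_m$, where the degree estimate of \refpt{p:exponents} is not available.

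\begin{thebibliography}{Winkelmann}

\bibitem[AOV]{AOV}
{\sc J.~Alev, A.~Ooms, M.~Van den Bergh}, {\em A class of counterexamples to the Gel'fand--Kirillov conjecture}, Trans. Amer. Math. Soc. 348 (1996), 1709--1716.

\bibitem[Bavula]{Bavula}
{\sc V.~Bavula}, {\em Gelfand--Kirillov dimension of commutative subalgebras of simple infinite dimensional algebras and their quotient division algebras}, J. Reine Angew. Math. 582 (2005), 61--85.

\bibitem[BMR]{BMR}
{\sc R.~Bezrukavnikov, I.~Mirkovi\'c, D.~Rumynin}, {\em Localization of modules for a semisimple Lie algebra in prime characteristic}, Ann. of Math. 167 (2008), 945--991.

\bibitem[Borel]{Borel}
{\sc A.~Borel}, {\em Linear algebraic groups}, 2nd ed., Springer, 1991.

\bibitem[Conze]{Conze}
{\sc N.~Conze}, {\em Alg\`ebres d'op\'erateurs diff\'erentiels et quotients des alg\`ebres enveloppantes}, Bull. Soc. Math. France 102 (1974), 379--415.

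\bibitem[Dixmier]{Dixmier}
{\sc J.~Dixmier}, {\em Enveloping algebras}, Amer. Math. Soc., 1996.

\bibitem[DMS\v S]{DMSS}
{\sc N.~Durov, S.~Meljanac, A.~Samsarov, Z.~\v Skoda}, {\em A universal formula for representing Lie algebra generators as formal power series with coefficients in the Weyl algebra}, J. Algebra 309 (2007), 318--359; {\tt math/0604096}.

\bibitem[Duflo]{Duflo}
{\sc M.~Duflo}, {\em Th\'eorie de Mackey pour les groupes de Lie alg\'ebriques}, Acta Math. 149 (1982), 153--213.

\bibitem[GK]{GK}
{\sc I.~M.~Gelfand, A.~A.~Kirillov}, {\em Sur les corps li\'es aux alg\`ebres enveloppantes des alg\`ebres de Lie}, Publ. Math. IH\'ES 31 (1966), 5--19.

\bibitem[Joseph1]{Joseph74}
{\sc A.~Joseph}, {\em Proof of the Gelfand--Kirillov conjecture for solvable Lie algebras}, Proc. Amer. Math. Soc. 45 (1974), 1--10.

\bibitem[Joseph2]{Joseph77}
{\sc A.~Joseph}, {\em A generalization of the Gelfand--Kirillov conjecture}, Amer. J. Math. 99 (1977), 1151--1165.

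\bibitem[Makedonskyi]{Mak}
{\sc Ie.~Makedonskyi}, {\em On noncommutative bases of the free module $W_n(\mathbb K)$ of all $\mathbb K$-derivations of the polynomial ring in $n$ variables}, {\tt arXiv:1105.4748}.

\bibitem[McConnell]{McC}
{\sc J.~C.~McConnell}, {\em Representations of solvable Lie algebras and the Gelfand--Kirillov conjecture}, Proc. London Math. Soc. 29 (1974), 453--484.

\bibitem[MR]{MR}
{\sc J.~C.~McConnell, J.~C.~Robson}, {\em Noncommutative Noetherian rings}, Amer. Math. Soc., 2001.

\bibitem[Nghi\^em]{Nghiem}
{\sc Nghi\^em Xu\^an Hai}, {\em R\'eduction de produits semi-directs et conjecture de Gel'fand et Kirillov}, Bull. Soc. Math. France 107 (1979), 241--267.

\bibitem[Premet]{Premet}
{\sc A.~Premet}, {\em Modular Lie algebras and the Gelfand--Kirillov conjecture}, Invent. Math. 181 (2010), 395--420.

\bibitem[Shirokov]{Shirokov}
{\sc I.~V.~Shirokov}, {\em Darboux coordinates on $K$-orbits and the spectra of Casimir operators on Lie groups}, {\tt math-ph/0101028}.

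\bibitem[Winkelmann]{Wink}
{\sc J.~Winkelmann}, {\em On automorphisms of complements of analytic subsets in $\mathbb C^n$}, Math. Z. 204 (1990), 117--127.

\bibitem[Yakimova]{Yak}
{\sc O.~Yakimova}, {\em Commutative subalgebras of $\mathcal U(\mathfrak q)$ of maximal transcendence degree}, {\tt arXiv:2001.11493}.

\end{thebibliography}
\end{document}
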